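\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Define}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mod}{Mod}

\title[Pants decompositions and automorphisms]{Pants decompositions and
automorphisms of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of March\'e and Simon describing the
automorphisms of the $\SL_2(\C)$ character variety of a closed orientable
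surface of genus at least two. It rests on one observation: among the
intersections of the character algebra with the discrete valuation rings of
its fraction field, the minimal ones are the algebras generated by the traces
along a pants decomposition. No measured laminations, real trees, ergodic
theory or rigidity of the curve complex are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g\ge 2$, with
fundamental group $\pi$. Its character variety $X(\Sigma)$ is the affine
variety with coordinate ring
\[
A=R^{\SL_2(\C)},\qquad\text{where } R=\C[\Hom(\pi,\SL_2(\C))],
\]
and $\Aut(X(\Sigma))$ stands for the automorphism group of the $\C$-algebra
$A$. This algebra is generated by the trace functions
$t_\gamma\colon\rho\mapsto\Tr\rho(\gamma)$.

Two groups act on it in an evident way. The group $\Mod(\Sigma)$ of isotopy
classes of homeomorphisms, which may reverse the orientation, acts by
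$h\cdot t_\gamma=t_{h(\gamma)}$. The group $H^1(\Sigma,\Z/2\Z)$ acts by
$\chi\cdot t_\gamma=(-1)^{\chi(\gamma)}t_\gamma$. This note gives a new proof
that they account for all automorphisms.

\begin{thm}[March\'e--Simon \cite{MS}]
The morphism $H^1(\Sigma,\Z/2\Z)\rtimes\Mod(\Sigma)\to\Aut(X(\Sigma))$ is
onto. It is injective if $g\ge 3$, and its kernel is generated by the
hyperelliptic involution if $g=2$.
\end{thm}

Earlier results in this direction concern cubic surfaces of Markov type
\cite{EH}, and automorphisms assumed to respect the trace functions of simple
curves \cite{Luo}. March\'e and Simon realize measured laminations as
valuations on $A$, using D.~Thurston's smoothing formula and a theorem of
Przytycki and Sikora on graded skein algebras. They show that automorphisms
preserve these valuations by means of the theorems of Morgan--Otal and Skora
on real trees and of Masur on unique ergodicity, and they finish with Ivanov's
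theorem on the curve complex. Kim's extension to punctured surfaces \cite{Kim}
takes the same route. None of these tools appears below.

We keep from \cite{MS} the idea of intersecting $A$ with valuation rings
$\Oo$, but we use only discrete ones and ask when $A\cap\Oo$ is as small as
possible. The answer is that it must be the algebra generated by the traces
along a pants decomposition (Theorem \ref{minimal}). Automorphisms therefore
permute these algebras, and hence send the trace of a simple curve to an
affine function of the trace of another one. This is so much stronger than an
action on the curve complex that the mapping class can be found by hand.

Several ingredients are borrowed. Lemma \ref{bounded} is the transversality
argument of Stallings and Culler--Shalen \cite{CS}, and its statement is
essentially Whang's bound on nonarchimedean systoles, see
\cite[Section 2.4]{Wh}. Lemma \ref{twist} expands functions along Goldman's
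twist flows \cite{Go86}, as Charles and March\'e do in \cite{CM}. Its statement
also follows from the construction of valuations in \cite{MS}; here a Galois
symmetry replaces all computation of leading terms. Using the trace relation
to determine the affine coefficients is an idea of \cite{MS}, and recognizing
a mapping class on a chain of curves goes back to the work of Ivanov and
McCarthy on automorphisms of mapping class groups \cite{Mc}.

Section \ref{prelim} states the classical facts that we use. Section
\ref{valuations} contains the main argument, the characterization of pants
decompositions. In Section \ref{chains} we deduce the theorem by following an
automorphism along a chain of curves.

\section{Trace functions and pants algebras}\label{prelim}

A \emph{curve} is an isotopy class of unoriented, non-contractible simple
loops. Two curves are \emph{disjoint} if their geometric intersection number
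$i(\cdot,\cdot)$ vanishes. A \emph{multicurve} $\Gamma$ is a finite, possibly
empty, family of pairwise disjoint curves with repetitions allowed, and
$t_\Gamma$ is the product of their traces. A multicurve without repetitions is
a \emph{system}. The maximal systems are the \emph{pants decompositions}; they
have $n=3g-3$ elements. We write $T_\gamma$ for the Dehn twist along $\gamma$,
and use freely the elementary facts on curves and twists of
\cite[Chapters 1 and 3]{FM}.

Besides the trace relation
$t_\alpha t_\beta=t_{\alpha\beta}+t_{\alpha\beta^{-1}}$, we need three
standard results about characters.

\begin{thm}[Irreducibility \cite{RBC}]
The ring $R$ is an integral domain.
\end{thm}

\begin{thm}[Multicurve basis \cite{PS,CM}]
The functions $t_\Gamma$ indexed by multicurves are a basis of the vector
space $A$.
\end{thm}

One expands a product of traces in this basis by resolving crossings with the
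trace relation. So if the loops lie in a subsurface, only multicurves of that
subsurface occur.

\begin{thm}[Vogt, Fricke; see \cite{Go09} and {\cite[Section 2.2]{Wh}}]
\leavevmode
\begin{itemize}
\item[(i)] The trace of a word in $x_1,\dots,x_r\in\pi$ is a polynomial in the
traces of the elements $x_j$, $x_jx_k$ and $x_jx_kx_l$, where $j<k<l$.
\item[(ii)] Over an algebraically closed field of characteristic zero, a pair
$M,N\in\SL_2$ is determined up to conjugation by the traces $x,y,z$ of
$M,N,MN$, provided that $x^2+y^2+z^2-xyz\neq 4$.
\end{itemize}
\end{thm}

\begin{Define}[Pants algebras]
For a system $\Gamma$, let $A_\Gamma$ be the subalgebra generated by the
$t_\gamma$ with $\gamma\in\Gamma$. If $P$ is a pants decomposition, we call
$A_P$ a \emph{pants algebra}.
\end{Define}

The monomials in these generators are distinct elements of the multicurve
basis. Hence $A_\Gamma$ is a polynomial algebra, and
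\begin{equation}\label{lattice}
A_\Gamma\cap A_\Delta=A_{\Gamma\cap\Delta},\qquad
A_\Gamma\subset A_\Delta\iff\Gamma\subset\Delta.
\end{equation}

If $L$ is a field containing $\C$, a representation
$\rho\colon\pi\to\SL_2(L)$ is the same as a morphism of $\C$-algebras
$R\to L$, which we write $f\mapsto f(\rho)$.

\begin{Lem}[Generic fibres]\label{generic}
Let $B$ be a subalgebra of $A$ and $\Omega$ an algebraic closure of its
fraction field. Let $Y_B$ be the set of representations
$\rho\colon\pi\to\SL_2(\Omega)$ such that $f(\rho)=f$ for all $f\in B$. Then
$Y_B$ is not empty, and only the zero element of $R$ vanishes on all of $Y_B$.
\end{Lem}

\begin{proof}
Inverting the non-zero elements of $B$ in $R$ gives a domain which is finitely
generated over the fraction field of $B$. Its set of $\Omega$-points is $Y_B$,
so this is the Nullstellensatz.
\end{proof}

\section{Discrete valuations and pants decompositions}\label{valuations}

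Let $K$ be the fraction field of $A$. Throughout this section $\Oo$ denotes a
discrete valuation ring which contains $\C$ and has fraction field $K$. Our
goal is a description of the pants algebras that does not mention the surface.

\begin{Thm}[Pants algebras are minimal]\label{minimal}
The pants algebras are exactly the minimal elements, for inclusion, of the
family of algebras $A\cap\Oo$.
\end{Thm}

\begin{Lem}[Some pants decomposition is bounded]\label{bounded}
Every ring $\Oo$ contains a pants algebra.
\end{Lem}

\begin{proof}
Take $\rho\in Y_A$, so that $\Tr\rho(\gamma)=t_\gamma$ for all $\gamma$. Its
entries lie in a finite extension $L$ of $K$, and $\Oo=K\cap\hat\Oo$ for some
discrete valuation ring $\hat\Oo$ of $L$. The group $\SL_2(L)$ acts without
inversions on a simplicial tree $\mathcal T$ whose vertex stabilizers are
conjugate in $\GL_2(L)$ to $\SL_2(\hat\Oo)$, see \cite[Chapter II, \S1]{Se}.
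Thus $t_\gamma\in\Oo$ whenever $\rho(\gamma)$ fixes a vertex.

Triangulate $\Sigma$. As $\mathcal T$ is contractible, we can build an
equivariant map from the universal cover $\tilde\Sigma$ to $\mathcal T$, one
skeleton at a time, and make it transverse to the midpoints of the edges. The
preimage $\tilde C$ of the midpoints projects to a closed one-dimensional
submanifold $C\subset\Sigma$, possibly empty. Let $P$ be a pants decomposition
containing the classes of all non-contractible components of $C$.

The other components bound discs, so each $\gamma\in P$ is represented by a
loop avoiding $C$. A corresponding element of $\pi$ preserves a component of
$\tilde\Sigma\setminus\tilde C$, hence a component of the complement of the
midpoints in $\mathcal T$, hence the only vertex of that component. Therefore
$A_P\subset\Oo$.
\end{proof}

\begin{Lem}[Twisting to infinity]\label{twist}
Every pants algebra has the form $A\cap\Oo$.
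\end{Lem}

\begin{proof}
Let $P=\{\gamma_1,\dots,\gamma_n\}$, and let $\Omega$ and $Y=Y_{A_P}$ be as in
Lemma \ref{generic}. Orient each $\gamma_j$ and write
$t_{\gamma_j}=\lambda_j+\lambda_j^{-1}$ with $\lambda_j\in\Omega$. The
$\lambda_j$ are algebraically independent over $\C$, because the
$t_{\gamma_j}$ are.

\emph{The valuation.} Fix $\rho\in Y$ and view it as a flat
$\SL_2(\Omega)$-bundle on $\Sigma$. Along $\gamma_j$ it splits into the two
eigenlines of the holonomy. For $z\in(\Omega^*)^n$, cut the bundle along each
$\gamma_j$ and glue the left side back to the right side, multiplying the
$\lambda_j^{\pm1}$-eigenline by $z_j^{\pm1}$. This gives a representation
$\rho_z\in Y$ whose traces are Laurent polynomials in $z$.

Every element of $Y$ is conjugate to some $\rho_z$. Indeed, it is isomorphic
to $\rho$ over each pair of pants by part (ii) of the Vogt--Fricke theorem. (The
hypothesis holds even if two boundary curves coincide, since a polynomial in
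the $t_{\gamma_j}$ without constant term cannot equal $4$.) The isomorphisms
on the two sides of $\gamma_j$ differ by a matrix of determinant one which
commutes with the holonomy, and such a matrix acts on the eigenlines by some
$z_j^{\pm1}$.

By Lemma \ref{generic}, the algebra morphism
\[
A\to\Omega[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad
f\mapsto f(\rho_z)=\sum_{m\in\Z^n}f_m z^m
\]
is therefore injective. Set $\deg f=\max\{m_1+\dots+m_n\mid f_m\ne0\}$. Then
$-\deg$ extends to a valuation $K^*\to\Z$, whose ring
$\Oo=\{\deg\le 0\}$ contains $A_P$. We now show that $A\cap\Oo\subset A_P$. This
also proves that $\Oo\neq K$, so that $\Oo$ is a discrete valuation ring.

\emph{The symmetry.} Given $\epsilon\in\{\pm1\}^n$, choose a $\C$-automorphism
$\sigma$ of $\Omega$ with $\sigma(\lambda_j)=\lambda_j^{\epsilon_j}$ for all
$j$. It fixes $A_P$, so $\sigma\circ\rho$ lies in $Y$ and is conjugate to some
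$\rho_w$. The bundle $\sigma\circ\rho_z$ is obtained from $\sigma\circ\rho$ by
multiplying the $\lambda_j^{\epsilon_j}$-eigenline by $\sigma(z_j)$, that is,
the $\lambda_j$-eigenline by $\sigma(z_j)^{\epsilon_j}$. So it is conjugate to
$\rho_{w\sigma(z)^\epsilon}$, where operations are taken coordinatewise. For
$f\in A$ we have $\sigma(f(\rho_z))=f(\sigma\circ\rho_z)$, which reads
\[
\sum_m\sigma(f_m)\,\sigma(z)^m=\sum_m f_m\,w^m\,\sigma(z)^{\epsilon m}
\qquad\text{for all } z.
\]
Hence $\sigma(f_{\epsilon m})=w^mf_m$. The set of exponents occurring in $f$
is thus invariant under all changes of signs, and
\[
\deg f=\max\{|m_1|+\dots+|m_n|\ :\ f_m\ne0\}.
\]

\emph{The bounded functions.} Let $f\in A\cap\Oo$. By the last formula, $f$ is
constant on $Y$. Each twist $T_{\gamma_j}$ fixes $A_P$, hence preserves $Y$,
so $T_{\gamma_j}\cdot f=f$ by Lemma \ref{generic}. The twist therefore permutes
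the finitely many curves $\delta$ which appear in the multicurve expansion of
$f$. Since $i(T_{\gamma_j}^k\delta,\delta)=|k|\,i(\gamma_j,\delta)^2$ by
\cite[Proposition 3.2]{FM}, each such $\delta$ is disjoint from all the
$\gamma_j$. It belongs to $P$ by maximality, and so $f\in A_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
The pants algebras belong to the family by Lemma \ref{twist}. Every member of
the family contains one of them by Lemma \ref{bounded}, and none of them
contains another by \eqref{lattice}.
\end{proof}

\begin{Cor}[Automorphisms permute curves]\label{curves}
For every $\phi\in\Aut(X(\Sigma))$ there is a permutation
$\gamma\mapsto\gamma'$ of the set of curves such that
\[
\phi(t_\gamma)=a_\gamma t_{\gamma'}+b_\gamma
\qquad\text{with } a_\gamma\in\C^*,\ b_\gamma\in\C.
\]
Two curves $\gamma,\delta$ are disjoint if and only if $\gamma',\delta'$ are.
\end{Cor}

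\begin{proof}
The automorphism $\phi$ extends to $K$ and permutes the rings $\Oo$, so it
permutes the pants algebras. Every curve is the intersection of the pants
decompositions containing it. By \eqref{lattice}, the algebras $\C[t_\gamma]$
are then the minimal intersections of pants algebras other than $\C$, so
$\phi$ permutes them too. An isomorphism
$\C[t_\gamma]\to\C[t_{\gamma'}]$ is an affine substitution. Finally, two curves
are disjoint exactly when their traces lie in a common pants algebra.
\end{proof}

\section{Smoothings and chains of curves}\label{chains}

We fix $\phi\in\Aut(X(\Sigma))$ and keep the notation of Corollary
\ref{curves}.

Call a curve of a subsurface \emph{inner} if it is not parallel to the
boundary. The inner curves of a one-holed torus $S$ correspond to the
primitive vectors of $H_1(S,\Z)\simeq\Z^2$ up to sign, and their intersection
numbers are the absolute values of the determinants. Two curves with
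$i(\alpha,\beta)=1$ have such a torus as a regular neighbourhood. Their
\emph{smoothings} are the two curves $T_\alpha^{\pm1}\beta$. These are the only
inner curves meeting both $\alpha$ and $\beta$ once, and they are represented
by the loops $\alpha\beta$ and $\alpha\beta^{-1}$.

\begin{Lem}[Smoothings are preserved]\label{torus}
Suppose that $i(\alpha,\beta)=1$. Then $i(\alpha',\beta')=1$,
$b_\alpha=0$ and $a_\alpha=\pm1$. If $\gamma$ is a smoothing of
$\alpha,\beta$, then $\gamma'$ is a smoothing of $\alpha',\beta'$ and
$\phi(t_\gamma)=a_\alpha a_\beta t_{\gamma'}$.
\end{Lem}

\begin{proof}
Let $S$ be the one-holed torus around $\alpha\cup\beta$. Complete
$\{\alpha,\partial S\}$ to a pants decomposition and remove $\alpha$ to get a
system $\Gamma$. The inner curves of $S$ are the curves which are disjoint
from $\Gamma$ and do not belong to it. The system $\Gamma'$ has $n-1$
elements, so it cuts $\Sigma$ into pairs of pants and one more piece $S'$, a
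one-holed torus or a four-holed sphere. The inner curves of $S$ are mapped
bijectively to those of $S'$. Hence $\phi(B)=B'$, where $B$ and $B'$ are the
algebras generated by the traces of the inner curves of $S$ and $S'$.

Elements of $B$ only involve multicurves of $S$. This gives
$B\cap A_\Gamma\subset\C[t_{\partial S}]$, and so
$B'\cap A_{\Gamma'}\subset\C[t_{(\partial S)'}]$. Suppose that $S'$ is a
four-holed sphere, with standard boundary loops satisfying $d_1d_2d_3d_4=1$.
The trace relation yields the familiar identity
\[
t_{d_1}t_{d_3}+t_{d_2}t_{d_4}=t_{d_1d_2}t_{d_2d_3}+t_{d_1d_3}+t_{d_2d_4}.
\]
The right side lies in $B'$. The left side lies in $A_{\Gamma'}$ and involves
at least two of its variables, because a curve of $\Gamma'$ accounts for at
most two boundary components. This is a contradiction, so $S'$ is a one-holed
torus.

Restriction to diagonal representations is a morphism from $A$ to the group
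algebra $\C[H_1(\Sigma,\Z)]$. It sends the trace of a curve with homology class
$\pm u$ to $\langle u\rangle=e^u+e^{-u}$. Let $\gamma,\delta$ be the smoothings
of $\alpha,\beta$, and let $u,v,p,q$ be homology classes of
$\alpha',\beta',\gamma',\delta'$. These are four distinct inner curves of
$S'$, so no two of the vectors are proportional. Applying $\phi$ to
$t_\alpha t_\beta=t_\gamma+t_\delta$ and restricting, we find
\begin{multline*}
a_\alpha a_\beta\bigl(\langle u+v\rangle+\langle u-v\rangle\bigr)
+a_\alpha b_\beta\langle u\rangle+a_\beta b_\alpha\langle v\rangle
+b_\alpha b_\beta\\
=a_\gamma\langle p\rangle+a_\delta\langle q\rangle+b_\gamma+b_\delta.
\end{multline*}
Comparing coefficients gives $b_\alpha=b_\beta=0$,
$a_\gamma=a_\delta=a_\alpha a_\beta$, and $\{p,q\}=\{u+v,u-v\}$ up to signs.

By part (i) of the Vogt--Fricke theorem, $B$ is generated by
$t_\alpha,t_\beta,t_\gamma$. So $B'$ restricts into $\C[\Z u+\Z v]$, and the
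lattice $\Z u+\Z v$ contains every primitive vector of $H_1(S',\Z)$. Thus
$(u,v)$ is a basis, $i(\alpha',\beta')=1$, and $\gamma',\delta'$ are the
smoothings of $\alpha',\beta'$. Lastly, apply what we have proved to the pair
$\alpha,\gamma$, of which $\beta$ is a smoothing. We get $b_\gamma=0$ and
$a_\beta=a_\alpha a_\gamma=a_\alpha^2a_\beta$, whence $a_\alpha=\pm1$.
\end{proof}

Whenever $i(\alpha,\beta)=1$ we may now define a sign $s(\alpha,\beta)=\pm1$ by
\[
(T_\alpha^{\pm1}\beta)'=T_{\alpha'}^{\pm s(\alpha,\beta)}\beta'.
\]
Composing $\phi$ with a mapping class keeps all these signs if it preserves
the orientation, and changes all of them otherwise.

\begin{Lem}[Signs propagate]\label{signs}
We have $s(\alpha,\beta)=s(\beta,\alpha)$. If $\beta$ and $\delta$ are disjoint
and both meet $\alpha$ once, then $s(\alpha,\beta)=s(\alpha,\delta)$.
\end{Lem}

\begin{proof}
The first claim follows from $T_\beta\alpha=T_\alpha^{-1}\beta$ and the same
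identity for $\alpha',\beta'$. For the second, $T_\alpha\beta$ and
$T_\alpha\delta$ are disjoint, and so are their images. If the signs differed,
these images would be $T_{\alpha'}^{\pm1}\beta'$ and
$T_{\alpha'}^{\mp1}\delta'$, whose algebraic intersection number is $\pm2$.
\end{proof}

Let $p_0,\dots,p_{2g+1}\in\C$ be the vertices of a regular polygon, in cyclic
order. Identify $\Sigma$ with the double cover of the sphere branched over
these points, and let $\tau$ be the deck transformation, a hyperelliptic
involution. For $j<k$, let $c_{j,k}$ be the curve lying over the segment
$[p_j,p_k]$. Disjoint segments give disjoint curves, and segments with one
common endpoint give curves meeting once. In particular the curves
$c_k=c_{k-1,k}$, for $1\le k\le 2g+1$, form a \emph{chain}: consecutive ones
meet once and the others are disjoint. A small neighbourhood of the solid
triangle $p_jp_kp_l$ lifts to a one-holed torus, so for $j<k<l$,
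\begin{equation}\label{triangle}
\text{each of } c_{j,k},\ c_{k,l},\ c_{j,l}
\text{ is a smoothing of the other two.}
\end{equation}

\begin{Lem}[Normalization]\label{normalize}
After composition with an element of $H^1(\Sigma,\Z/2\Z)\rtimes\Mod(\Sigma)$,
the automorphism $\phi$ fixes the traces of all $c_{j,k}$ with
$0\le j<k\le 2g$.
\end{Lem}

\begin{proof}
By Lemma \ref{signs}, the signs $s(c_k,c_{k+1})$ for $1\le k\le 2g$ are all
equal. Composing with an orientation-reversing class if necessary, we make
them $+1$.

The curves $c_1',\dots,c_{2g}'$ form a chain by Corollary \ref{curves} and
Lemma \ref{torus}. Any two chains of length $2g$ differ by an
orientation-preserving homeomorphism of $\Sigma$. Indeed, once the curves are
oriented so that consecutive crossings are positive, their regular
neighbourhoods are identified, and the complements are discs (see
\cite[Section 1.3]{FM}). So we may assume that $c_k'=c_k$ for $k\le 2g$. These
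$2g$ curves are a basis of $H_1(\Sigma,\Z/2\Z)$ and $a_{c_k}=\pm1$. Composing
with an element of $H^1(\Sigma,\Z/2\Z)$, we arrange that $\phi$ fixes their
traces.

This settles the case $k=j+1$, and we continue by induction on $k$. Let
$j+2\le k\le 2g$. The curves $c_{j,k-1}$ and $c_{k+1}$ are disjoint and both
meet $c_k$ once, so $s(c_k,c_{j,k-1})=s(c_k,c_{k+1})=1$. Since $\phi$ fixes the
traces of $c_k$ and $c_{j,k-1}$, Lemma \ref{torus} shows that it fixes the
trace of each of their smoothings. One of these is $c_{j,k}$ by
\eqref{triangle}.
\end{proof}

The next lemma is an instance of a classical fact: a family of vectors spanning
a non-degenerate quadratic space of dimension three is determined by its Gram
matrix, up to a rotation and a global sign.

\begin{Lem}[Only the involution remains]\label{gram}
If $\phi$ fixes the traces of all $c_{j,k}$ with $0\le j<k\le 2g$, then $\phi$
is the identity or is induced by $\tau$.
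\end{Lem}

\begin{proof}
Take the base point over $p_0$, and for $1\le j\le 2g$ let $x_j\in\pi$ be the
loop $c_{0,j}$, with either orientation. The complement of these loops is the
double cover of an open disc branched at the single point $p_{2g+1}$. It is a
disc, so the $x_j$ generate $\pi$. Moreover $\tau(x_j)=x_j^{-1}$. By
\eqref{triangle}, the curve $c_{j,k}$ is represented by $x_jx_k$ or
$x_jx_k^{-1}$. The trace relation then shows that $\phi$ fixes the traces of
both, and the same holds for $j=k$.

Consider the traceless matrices $M_j=\rho(x_j)-\rho(x_j)^{-1}$ as functions of
$\rho$, and set
\[
q_{jk}=\Tr(M_jM_k)=2\bigl(t_{x_jx_k}-t_{x_jx_k^{-1}}\bigr),\qquad
r_{jkl}=\Tr(M_jM_kM_l).
\]
Since $2\rho(x_j)=t_{x_j}\id+M_j$, part (i) of the Vogt--Fricke theorem shows
that the $t_{x_j}$, $q_{jk}$ and $r_{jkl}$ generate $A$. Both $\phi$ and $\tau$
fix the $t_{x_j}$ and the $q_{jk}$, and $\tau$ changes the sign of every
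$r_{jkl}$.

On the three-dimensional space of traceless matrices, the trace of a triple
product is an alternating form. So for any triples of indices $I$ and $J$ we
have the Gram identity
\[
r_Ir_J=-\tfrac12\det(q_{jk})_{j\in I,\,k\in J},
\]
which gives $\phi(r_I)\phi(r_J)=r_Ir_J$. If all the $r_I$ vanish, $\phi$ is the
identity. Otherwise choose $r_J\neq0$. As $A$ is a domain, we get first
$\phi(r_J)=\epsilon r_J$ with $\epsilon=\pm1$, and then
$\phi(r_I)=\epsilon r_I$ for every $I$. Thus $\phi$ agrees on the generators
with the identity or with $\tau$.
\end{proof}

Let $\Mod'(\Sigma)$ denote $\Mod(\Sigma)$ in genus at least three, and its
quotient by $\langle\tau\rangle$ in genus two. The theorem of the introduction
takes the following form.

\begin{Thm}
For every $g\ge2$, the natural actions induce an isomorphism
\[
H^1(\Sigma,\Z/2\Z)\rtimes\Mod'(\Sigma)\simeq\Aut(X(\Sigma)).
\]
\end{Thm}

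\begin{proof}
Lemmas \ref{normalize} and \ref{gram} show that every automorphism comes from a
pair $(\chi,h)$. Such a pair sends $t_\gamma$ to
$(-1)^{\chi(h(\gamma))}t_{h(\gamma)}$. By the multicurve basis, it acts
trivially if and only if $\chi=0$ and $h$ fixes every curve.

A class $h$ fixing every curve preserves the orientation, since otherwise it
would exchange the two smoothings of a pair of curves meeting once. For an
orientation-preserving class we have $hT_\gamma h^{-1}=T_{h(\gamma)}$, so $h$
fixes every curve exactly when it commutes with all Dehn twists. These generate
the orientation-preserving mapping class group \cite[Chapter 4]{FM}, whose
centre is trivial for $g\ge3$ and is $\langle\tau\rangle$ for $g=2$
\cite[Section 3.4]{FM}.
\end{proof}

\end{document}
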